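\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Bh}{\mathcal{B}}
\newcommand{\Wh}{\mathcal{W}}
\newcommand{\Nm}{\mathsf{N}}
\newcommand{\GL}{\mathrm{GL}}
\DeclareMathOperator{\Fix}{Fix}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\cost}{cost}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title{$p$-adic entropy for all residually finite groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
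\maketitle

\section{Introduction}

The growth of the number of periodic points of a group action can be measured $p$-adically. Let $\Gamma$ be a countable residually finite group acting on a set $X$. For normal subgroups $\Gamma_n$ of finite index, the notation $\Gamma_n\to e$ means that every $\gamma\neq e$ lies in only finitely many of them. Deninger \cite{D1} defined the $p$-adic entropy of the action as
\begin{equation}\label{eq:hp}
h_p=\lim_{n\to\infty}\frac{1}{(\Gamma:\Gamma_n)}\log_p|\Fix_{\Gamma_n}(X)| ,
\end{equation}
provided that the limit exists in $\Q_p$. Here $\log_p p=0$. Since the indices may be divisible by high powers of $p$, even the boundedness of this sequence is a strong congruence property.

The basic examples come from matrices $f=\sum a_\gamma\gamma$ in $M_r(\Z\Gamma)$. Put $f^*=\sum a_\gamma^{t}\gamma^{-1}$, let $X_f$ be the kernel of right multiplication by $f^*$ on $(\R/\Z)^r[[\Gamma]]$, and write $h_p(f)$ for the limit \eqref{eq:hp} with $X=X_f$. Let $c_0(\Gamma)$ be the algebra of series $\sum x_\gamma\gamma$ whose coefficients tend to zero in $\Q_p$, and let $c_0(\Gamma,\Z_p)$ be its unit ball. A matrix is invertible over $c_0(\Gamma,\Z_p)$ exactly if it is invertible modulo $p$. On the $1$-units, i.e.\ the matrices congruent to $1$ modulo $p$, there is the homomorphism $\tr_\Gamma\log$, where $\tr_\Gamma$ is the coefficient of $e$ in the trace.

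Suppose that the Whitehead group $Wh^{\F_p}(\Gamma)=K_1(\F_p\Gamma)/\langle\Gamma\rangle$ is torsion. Under this hypothesis Deninger extended $\tr_\Gamma\log$ to a $p$-adic Fuglede--Kadison determinant $\log_p\det_\Gamma$ and proved that $h_p(f)=\log_p\det_\Gamma f$ for all $f$ which are invertible modulo $p$, see \cite{D1} Theorems 5.1 and 5.4. The hypothesis is known for torsion-free elementary amenable groups \cite{FL}, and it follows for other torsion-free groups from the Farrell--Jones conjecture \cite{BLR}. It fails for $\Z\times\Z/q$ if $q\neq p$ is a prime. The theory was developed further in \cite{Br} and \cite{D2}; the determinant of \cite{D2} Theorem 4.1 rests on the same hypothesis. We show that no hypothesis is needed.

\begin{theorem}\label{t:main}
Let $\Gamma$ be any countable residually finite group. There is a homomorphism $\log_p\det_\Gamma:K_1(c_0(\Gamma,\Z_p))\to\Q_p$ which extends $\tr_\Gamma\log$, vanishes on $\Gamma$ and has the following property. For every $f$ in $M_r(\Z\Gamma)\cap\GL_r(c_0(\Gamma,\Z_p))$ the $p$-adic entropy of $X_f$ exists for all $\Gamma_n\to e$, and
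\[
h_p(f)=\log_p{\det}_\Gamma f .
\]
If $\Gamma$ is finitely generated, the $n$-th term of \eqref{eq:hp} differs from the limit by $O(p^{-\theta s_n})$ in absolute value. Here $s_n$ is the least word length of an element of $\Gamma_n\setminus e$, and $\theta>0$ does not depend on the sequence.
\end{theorem}

By the uniqueness assertion in \cite{D1} Theorem 5.1, this determinant is Deninger's whenever $Wh^{\F_p}(\Gamma)$ is torsion.

\begin{cor}\label{t:cor}
Let $\Gamma$ be countable and residually finite, and assume that $\F_p\Gamma$ has no zero divisors. Extend $\log_p\det_\Gamma$ to $c_0(\Gamma)^*$ by sending $p$ to $0$. Then $h_p(f)=\log_p\det_\Gamma f$ for all $f\in\Z\Gamma\cap c_0(\Gamma)^*$ and all $\Gamma_n\to e$.
\end{cor}

By \cite{KLM} this contains \cite{D1} Theorem 1.2, which is the case of torsion-free elementary amenable groups. It also covers, for example, all residually finite left orderable groups.

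Both statements follow from an exact formula which treats all finite quotients at once. Let $\Gamma_\natural$ be the set of conjugacy classes of $\Gamma$. If $\Gamma$ is finitely generated, let $|c|$ be the least word length in the class $c$.

\begin{theorem}\label{t:trace}
Let $\Gamma$ be residually finite and $f=\sum a_\gamma\gamma\in\GL_r(c_0(\Gamma,\Z_p))$. There is a family $(\lambda_c)_{c\in\Gamma_\natural}$ tending to zero in $\Q_p$ such that
\[
\log_p\det\Big(\sum_\gamma a_\gamma\otimes\rho(\gamma)\Big)=\sum_{c}\lambda_c\tr\rho(c)
\]
for every representation $\rho:\Gamma\to\GL_d(\Q)$ with finite image. If $\Gamma$ is finitely generated and $f\in M_r(\Z\Gamma)$, one can arrange that $|\lambda_c|_p=O(p^{-\theta|c|})$ for some $\theta>0$.
\end{theorem}

At the end of \cite{D1} Deninger asks for a direct proof that the normalized logarithmic determinants over the groups $\Gamma/\Gamma_n$ converge. For $\GL_r(c_0(\Gamma,\Z_p))$ theorem \ref{t:trace} gives a proof which uses no information about $K_1(\F_p\Gamma)$. We do not settle the case of a general matrix which is invertible only over $c_0(\Gamma)$.

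Deninger also conjectured that residual finiteness is unnecessary for $\tr_\Gamma\log$ to be well defined on classes in $K_1$, see \cite{D1} \S\,5 and \cite{D2} \S\,4. We obtain the following cases.

\begin{theorem}\label{t:nonrf}
Let $\Gamma$ be any group with no subgroup isomorphic to $\Q_p/\Z_p$. Then $\tr_\Gamma\log f=0$ for every $1$-unit $f$ whose class in $K_1(c_0(\Gamma,\Z_p))$ comes from $\pm\Gamma$. If the elements of $p$-power order in $\Gamma$ have bounded order, then formula \eqref{eq:explicit} below extends $\tr_\Gamma\log$ to a homomorphism on all of $K_1(c_0(\Gamma,\Z_p))$ which vanishes on $\pm\Gamma$.
\end{theorem}

The proof of theorem \ref{t:trace} has two parts. Elements of order prime to $p$ in a finite quotient are controlled by the integral logarithm of Oliver and Taylor, \cite{O} Ch.~6. In section \ref{sec:log} we construct it for infinite groups. The use of $p$-th tensor powers there is modelled on the cyclotomic trace \cite{BHM}. Elements of order divisible by $p$ are the main difficulty. They are controlled by the Chern character of $f$, which is a cycle on the free loop space of $B\Gamma$. Its coefficients on loops of length $N$ have valuation at least $N/2p-1$. Theorem \ref{t:loops}, the central step, says that outside finitely many conjugacy classes a cycle on loops of length $\le N$ can be filled with a loss of only $\varepsilon N+O(1)$ in valuation.

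The use of the Euler class on the loop space goes back to work of Burghelea \cite{Bu} and Eckmann \cite{E} related to the Bass conjecture. As far as we know, the idea of replacing assumptions on the group by the shortness of the steps in a Chern character is due to the recent proof of that conjecture \cite{OAI}. We use no result from there. That work has complex coefficients, whereas our problem is to bound $p$-torsion.

\section{Preliminaries}\label{sec:prel}

Let $v$ be the valuation with $v(p)=1$. For a formal linear combination $x$ let $v(x)$ be the infimum of the valuations of its coefficients, and put $\|x\|=p^{-v(x)}$. We abbreviate $A=c_0(\Gamma,\Z_p)$. Let $c_0(\Gamma_\natural)$ be the space of sums $\lambda=\sum\lambda_c c$ with $\lambda_c\to0$ in $\Q_p$. For a bounded class function $\chi$ put $\chi(\lambda)=\sum\lambda_c\chi(c)$. Taking the matrix trace and summing over conjugacy classes gives a trace
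\[
\Tr:M_r(c_0(\Gamma))\longrightarrow c_0(\Gamma_\natural).
\]
Let $\Phi$ be the continuous endomorphism of $c_0(\Gamma_\natural)$ with $\Phi[\gamma]=[\gamma^p]$. Images under a quotient map $\Gamma\to G$ are denoted by a subscript $G$.

If a power $f^m$ of $f\in\GL_r(A)$ is a $1$-unit, we set
\begin{equation}\label{eq:log}
\log f=\frac1m\log f^m=\lim_{k\to\infty}\frac{f^{mp^k}-1}{mp^k}.
\end{equation}
For a finite group this applies to every $f$. If $\rho$ is a representation of such a group with character $\chi$, passing to triangular form gives
\begin{equation}\label{eq:det}
\log_p\det\Big(\sum a_\gamma\otimes\rho(\gamma)\Big)=\chi(\Tr\log f).
\end{equation}
For $f\in M_r(\Z\Gamma)\cap\GL_r(A)$ and a finite quotient $G=\Gamma/\Lambda$, the set $\Fix_\Lambda(X_f)$ is finite and
\begin{equation}\label{eq:fix}
|G|^{-1}\log_p|\Fix_\Lambda(X_f)|=(\Tr\log f_G)_e ,
\end{equation}
see \cite{D1} Propositions 3.1 and 4.3 and the remark after the latter.

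Next we recall some cyclic homology. The cyclic bar construction of $\Gamma$ is the cyclic set whose $m$-simplices are the tuples $(\gamma_0,\dots,\gamma_m)$. It splits according to the conjugacy class of $\gamma_0\cdots\gamma_m$. For a cyclic subset $Y$ let $C_*(Y)$ be the normalized chains over $\Z_p$, a subcomplex of the normalized Hochschild complex of $\Z_p\Gamma$. With the operators $b$ and $B$ of Hochschild and Connes put
\[
P(Y)=\prod_{m\ge0}C_m(Y),\qquad \partial=b+B .
\]
The homology of this $\Z/2$-graded complex is $HP_*(Y)$. We write $Y$ also for the geometric realization, which carries an action of $S^1=\R/\Z$. Let $Y_{hS^1}$ be the Borel construction and $u\in H^2(Y_{hS^1},\Z)$ the Euler class. By \cite{L} Theorem 7.2.3, cyclic homology is $H_*(Y_{hS^1},\Z_p)$ and the periodicity operator is the Gysin map. If $Y$ has finitely many simplices in each degree, these $\Z_p$-modules are finitely generated. Hence the $\varprojlim^1$-term in \cite{L} 5.1.9 vanishes, and
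\begin{equation}\label{eq:HP}
HP_*(Y)=\varprojlim_{\cap u}H_{*+2n}(Y_{hS^1},\Z_p).
\end{equation}

The space $Y$ has a concrete description. The point $0\le t_1\le\dots\le t_m\le1$ of the simplex $(\gamma_0,\dots,\gamma_m)$ is the configuration on $\R/\Z$ with label $\gamma_0$ at $0$ and label $\gamma_i$ at $t_i$. Colliding labels are multiplied, labels $e$ are erased, and $S^1$ acts by rotation. Reading the labels as jumps $x(t-)^{-1}x(t)$, we identify such a point with a right continuous step function
\[
x:\R\to\Gamma\quad\mbox{with}\quad x(s+1)=g\,x(s)\ \mbox{ for some }g\in\Gamma ,
\]
taken up to left multiplication by $\Gamma$. Here $g$ is conjugate to $\gamma_0\cdots\gamma_m$.

Let $\pi:\Gamma\to F$ be a finite quotient and let $a\in F$ have order $o$. Let $Y_a\subset Y$ be the open and closed part where $\pi(g)$ is conjugate to $a$. Let $\tilde Y_a$ be the space of step functions which represent points of $Y$ and satisfy $\pi(g)=a$, taken up to left multiplication by $\ker\pi$. It is a principal covering of $Y_a$ whose group is the centralizer of $a$. The formula $(t\cdot x)(s)=x(s+t)$ defines an action of $\R/o\Z$ on $\tilde Y_a$ in which $1$ acts as the deck transformation $a$. Thus
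\begin{equation}\label{eq:cover}
Y'_a=\tilde Y_a/\langle a\rangle\longrightarrow Y_a
\end{equation}
is an $S^1$-equivariant covering whose degree divides $|F|$. We will use the transfer for the induced covering of Borel constructions. A first application is the following fact, which is implicit in \cite{Bu}. An element of a finite group is called $p$-singular if $p$ divides its order, and $p$-regular otherwise.

\begin{prop}\label{t:sing}
Let $Y$ be the cyclic bar construction of a finite group $G$ and let $a\in G$ be $p$-singular. Then $|G|$ annihilates $HP_*(Y_a)$.
\end{prop}

\begin{proof}
Take $F=G$. Then $\tilde Y_a$ is the realization of $[m]\mapsto G^{m+1}$, which is contractible. Hence $(Y'_a)_{hS^1}\simeq B(\R/o\Z)$, and on this space $u$ is divisible by $o$. By transfer, $|G|u^n$ is divisible by $p^n$ on $(Y_a)_{hS^1}$. So in \eqref{eq:HP} every component of an element of $|G|\,HP_*(Y_a)$ is divisible by all powers of $p$, and is therefore zero.
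\end{proof}

\section{The integral logarithm for infinite groups and a proof of theorem \ref{t:nonrf}}\label{sec:log}

\begin{prop}\label{t:L}
For every group $\Gamma$ there is a homomorphism $L:K_1(A)\to c_0(\Gamma_\natural)$, natural in $\Gamma$, with the following properties:\\
{\bf a} It vanishes on $\pm\Gamma$.\\
{\bf b} If a power of $f$ is a $1$-unit, then $L(f)=(1-\frac1p\Phi)\Tr\log f$.\\
{\bf c} If $\Gamma$ is finitely generated and $f\in M_r(\Z\Gamma)\cap\GL_r(A)$, then $v(L(f)_c)\ge\theta|c|-O(1)$ for some $\theta>0$.
\end{prop}

\begin{proof}
Let $\Bh$ be the completed $p$-th tensor power of $M_r(A)$ over $\Z_p$. Define continuous linear maps on $\Bh$ by
\[
\sigma(x_1\otimes\dots\otimes x_p)=x_2\otimes\dots\otimes x_p\otimes x_1,\qquad
T_0(x_1\otimes\dots\otimes x_p)=\Tr(x_1\cdots x_p),
\]
and put $\Nm=1+\sigma+\dots+\sigma^{p-1}$. We have $T_0\sigma=T_0$ and $T_0(xy)=T_0(y\sigma(x))$. The image $\Nm\Bh$ is a two-sided ideal in the ring of invariants $\Bh^\sigma$. Let $U$ be the group of units of $\Bh^\sigma$ which lie in $1+\Nm\Bh$. We first define a logarithm on $U$.

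Let $\zeta$ be a primitive $p$-th root of unity. Let $\Wh$ be the crossed product obtained from $\Bh\otimes\Z_p[\zeta]$ by adjoining an element $s$ with $s^p=1$ and $sxs^{-1}=\sigma(x)$. By the identities for $T_0$, the map $T(\sum_j x_js^j)=T_0(x_1)$ is a trace on $\Wh$. The map $T\log$ is a homomorphism on $1+(\zeta-1)\Wh$. Indeed, for $y,y'\in(\zeta-1)\Wh$ the convergent power series
\[
T\log\big((1+ty)(1+ty')\big)\quad\mbox{and}\quad T\log(1+ty)+T\log(1+ty')
\]
in $t$ have the same derivative and vanish at $0$. The automorphism $\alpha$ of $\Wh$ given by $s\mapsto\zeta s$ is the identity modulo $\zeta-1$, and $T\alpha=\zeta T$. Since $T\log$ is invariant under conjugation,
\[
\Theta(w)=\frac1{\zeta-1}T\log\big(\alpha(w)w^{-1}\big)
\]
is a homomorphism on all of $\Wh^*$.

Put $\nu=1+s+\dots+s^{p-1}$ and $w_x=1+\nu x$ for $x\in\Bh$. From $\nu x\nu=\nu\,\Nm(x)$ we get
\[
w_xw_y=w_{x+y+\Nm(x)y}.
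\]
So $w_x\mapsto1+\Nm(x)$ is multiplicative. If $1+\Nm(x)$ has an inverse $q$, then $w_{-qx}$ is inverse to $w_x$. Moreover, as $x\to0$,
\begin{equation}\label{eq:theta}
\Theta(w_x)=T_0(x)+O(\|x\|^2).
\end{equation}
If $\Nm(x)=0$, then $T_0(x)=0$ and $w_x^n=w_{nx}$. Taking $n=p^k\to\infty$ in \eqref{eq:theta}, we find $\Theta(w_x)=0$. Hence $\bar\Theta(1+\Nm(x))=\Theta(w_x)$ is a well defined homomorphism on $U$. It is invariant under conjugation by units $y$ of $\Bh^\sigma$, because $yw_xy^{-1}=w_{yxy^{-1}}$.

The elements $m=e_{ij}\gamma$ form an orthonormal basis of $M_r(A)$, and together with $0$ they are closed under products. Therefore $m\mapsto m^{\otimes p}$ extends to a continuous linear and multiplicative map $\Delta:M_r(A)\to\Bh^\sigma$. It satisfies $T_0\Delta=\Phi\Tr$. An invariant tensor lies in $\Nm\Bh$ if its coefficients at all $m^{\otimes p}$ are divisible by $p$. Thus $y^{\otimes p}\equiv\Delta(y)$ modulo $\Nm\Bh$ for all $y$, including $y=1$. For $f\in\GL_r(A)$ we may therefore define
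\[
\delta(f)=f^{\otimes p}\big(1+\Delta(f-1)\big)^{-1}\in U,\qquad L(f)=\bar\Theta(\delta(f)).
\]
To get coefficients in $\Q_p$, we compose with the normalized trace of $\Q_p(\zeta)/\Q_p$. Both $f^{\otimes p}$ and $1+\Delta(f-1)$ are multiplicative in $f$. So $\delta(ff')$ is the product of a conjugate of $\delta(f')$ and $\delta(f)$, and $L$ is a homomorphism on $\GL_r(A)$. It is natural in $\Gamma$ by construction.

Now replace $f$ by $\mathrm{diag}(f,1)$. The new element $\delta-1$ is block diagonal with $2^p$ blocks. The two blocks fixed by $\sigma$ are $\delta(f)-1$ and $0$. The other blocks are permuted freely, and they form a $\sigma$-stable closed subalgebra on which $T_0$ vanishes. Hence they contribute nothing to $\bar\Theta$, and $L$ is defined on $K_1(A)$.

Assertion {\bf a} holds because $\delta(\gamma)=1$ and $-1$ has finite order. For $f=1+y$ with $y$ small, we have $\delta(f)=1+\Nm(x)$ with
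\[
x=\tfrac1p(\delta(f)-1)=\tfrac1p\big(\Nm(y\otimes1\otimes\dots\otimes1)-\Delta(y)\big)+O(\|y\|^2).
\]
By \eqref{eq:theta} we get $L(1+y)=(1-\frac1p\Phi)\Tr y+O(\|y\|^2)$. Applying this to the powers $f^{mp^k}$ in \eqref{eq:log} proves {\bf b}.

For {\bf c}, give a basis element of $\Wh$ the sum of the word lengths of its $p$ group elements as its length. Let $v_\theta(y)$ be the infimum, over the terms of $y$, of the valuation minus $\theta$ times the length. Then $v_\theta(yy')\ge v_\theta(y)+v_\theta(y')$, so the elements with $v_\theta>-\infty$ for some $\theta>0$ form a subring $\Wh^\dagger$. If $y\in\Wh^\dagger$ and $v(y)>0$, then $v_\theta(y)>0$ for small $\theta$ by concavity. Hence $(1+y)^{-1}$ and $\log(1+y)$ have $v_\theta>-\infty$. Multiplying by a finitely supported approximate inverse, we see that an element of $\Wh^\dagger$ which is a unit in $\Wh$ is a unit in $\Wh^\dagger$. So $\delta(f)\in\Wh^\dagger$. Choosing one term from each $\sigma$-orbit, and dividing the fixed terms by $p$, we can write $\delta(f)=1+\Nm(x)$ with $x\in\Wh^\dagger$. Then $\log(\alpha(w_x)w_x^{-1})$ has $v_\theta>-\infty$ for some $\theta>0$, which gives {\bf c}.
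\end{proof}

\begin{proof}[Proof of theorem \ref{t:nonrf}]
For $f$ as in the first assertion put $\lambda=\Tr\log f$. Proposition \ref{t:L} gives $\Phi\lambda=p\lambda$. If $\lambda_e\neq0$, comparing coefficients at $e$ shows that the support of $\lambda$ contains a class of elements of order $p$. Moreover, every class in the support is the $p$-th power of a class in the support. We obtain elements $\gamma_1,\gamma_2,\dots$ with $\gamma_1$ of order $p$ and $\gamma_{k+1}^p=\gamma_k$. They generate a copy of $\Q_p/\Z_p$, a contradiction.

Put $\chi_p(\gamma)=p^{-k}$ if $\gamma$ has order $p^k$ with $k\ge0$, and $\chi_p(\gamma)=0$ otherwise. Then $\chi_p(\gamma)-\frac1p\chi_p(\gamma^p)$ equals $1-\frac1p$ for $\gamma=e$ and vanishes elsewhere. If $\chi_p$ is bounded, the homomorphism
\begin{equation}\label{eq:explicit}
f\longmapsto\frac p{p-1}\,\chi_p(L(f))
\end{equation}
therefore has the required properties.
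\end{proof}

Formula \eqref{eq:explicit} applies to each group $\Gamma/\Gamma_n$. This does not prove theorem \ref{t:main}, because the functions $\chi_p$ on these groups need not be uniformly bounded, even for torsion-free $\Gamma$. The next two sections supply what is missing.

\section{Eigenfunctions of periodic flows}\label{sec:eigen}

Let $\R/o\Z$ act continuously on a compact metrizable space $Z$, where $o\ge1$ is an integer. An {\it eigenfunction} of frequency $\kappa\in\frac1o\Z\setminus0$ is a continuous map $\psi:Z\to\C$ with $\psi(t\cdot x)=e^{2\pi i\kappa t}\psi(x)$. The {\it level} of $\kappa$, and of $\psi$, is $\max(v(\kappa),0)$.

\begin{defn}
For $V\subset Z$, let $\cost(V)$ be the least sum of the levels of a finite family of eigenfunctions without common zero on $V$. It is $\infty$ if there is no such family.
\end{defn}

Clearly $\cost(V\cup V')\le\cost(V)+\cost(V')$.

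\begin{prop}\label{t:euler}
In the situation of \eqref{eq:cover}, assume that $Y$ is a finite complex and that $\cost(\tilde Y_a)\le k$. Then $p^k|F|$ annihilates $HP_*(Y_a)$.
\end{prop}

\begin{proof}
Let $\psi_1,\dots,\psi_n$ realize the cost, and write their frequencies as $k_i/q_i$ in lowest terms with $q_i>0$. Then $v(k_1\cdots k_n)\le k$. The function $\psi_i^{q_i}$ has frequency $k_i$ and descends to $Y_a'$. Together these functions give a nowhere vanishing section of a sum of line bundles on $(Y_a')_{hS^1}$ with Euler class $\pm k_1\cdots k_nu^n$. So this class is zero. By transfer $|F|k_1\cdots k_nu^n=0$ on $(Y_a)_{hS^1}$, and \eqref{eq:HP} gives the assertion.
\end{proof}

The next result bounds the cost by a covering number. Its proof uses the correlated sampling of Broder \cite{Bro} and Holenstein \cite{H}. In this section and the next, $\|\ \|$ denotes a Hilbert space norm.

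\begin{prop}\label{t:sample}
Let $\psi:Z\to\C^I$ be a finite family of eigenfunctions of level $j$ whose frequencies have modulus at most $\Omega$, where $\Omega\ge1$. Let $\eta>0$ and $0<\delta\le10^{-6}$. If $\psi(Z)$ is covered by $K$ sets of diameter at most $\delta\eta$, then $V=\{\|\psi\|\ge\eta\}$ satisfies
\[
\cost(V)\le Cj\Big(1+\frac{\log(Ko\Omega)}{\log(1/\delta)}\Big)
\]
with an absolute constant $C$.
\end{prop}

\begin{proof}
Let $\R/o\Z$ act diagonally on $\C^I$ so that $\psi$ is equivariant, and put $z(x)=\psi(x)/\|\psi(x)\|$ for $x\in V$. There are at most $K$ unit vectors $z_i$ such that every $z(x)$ is within $\delta$ of one of them. Choose a partition of unity $(\varphi_i)$ on $V$ with $\|z(x)-z_i\|\le2\delta$ where $\varphi_i(x)\ne0$, and extend the $\varphi_i$ continuously to $Z$. Choose a set $Q\subset\R/o\Z$ with $|Q|\le8o\Omega/\delta$ which is $\delta/(2\pi\Omega)$-dense. Let $\mathcal N$ be the set of all $t\cdot z_i$ with $t\in Q$.

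For a unit vector $z$ the set
\[
E(z)=\{(\alpha,y)\in I\times(0,1]\ :\ y\le|z_\alpha|^2\}
\]
has measure one. Take an infinite sequence of independent uniform points in $I\times(0,1]$. If $(\alpha,y)$ is the first of them in $E(z)$, put $\vartheta(z)=(z_\alpha/|z_\alpha|)e_\alpha\in\C^I$. Almost surely this is defined on $\mathcal N$, and $\vartheta(t\cdot z)=t\cdot\vartheta(z)$.

Suppose that $\|z-z'\|\le6\delta$. The symmetric difference of $E(z)$ and $E(z')$ has measure at most $12\delta$. Consider the part of $E(z)\cap E(z')$ where $z_\alpha/|z_\alpha|$ and $z'_\alpha/|z'_\alpha|$ differ by more than $1/8$. There $\min(|z_\alpha|,|z'_\alpha|)\le8|z_\alpha-z'_\alpha|$, so this part has measure at most $64(6\delta)^2\le6\delta$. The first point in $E(z)\cup E(z')$ is uniformly distributed in this set. Hence $\|\vartheta(z)-\vartheta(z')\|_1>1/8$ has probability at most $18\delta$.

Let $\vartheta^n(z)\in(\C^I)^n$ consist of $n$ independent copies of this construction. The last event occurs in at least $n/8$ copies with probability at most $2^n(18\delta)^{n/8}\le\delta^{n/24}$. Take the least $n>48\log|\mathcal N|/\log(1/\delta)$. Then there is an outcome, which we fix, such that
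\[
\|\vartheta^n(z)-\vartheta^n(z')\|_1\le3n/8\quad\mbox{for all }z,z'\in\mathcal N\mbox{ with }\|z-z'\|\le6\delta .
\]
Using the Haar probability measure, define the equivariant continuous map
\[
\sigma(x)=\sum_i\int_{\R/o\Z}\varphi_i((-t)\cdot x)\;t\cdot\vartheta^n(z_i)\,dt .
\]
For $x\in V$ this is an average of vectors $t\cdot\vartheta^n(z_i)$ with $\|t\cdot z_i-z(x)\|\le2\delta$. Moving $t$ into $Q$, we see that any two of these vectors have $\ell^1$-distance at most $3n/8+2\delta n<n/2$. Each of them has $n$ coordinates of modulus one. Hence at least one coordinate of $\sigma(x)$ has modulus greater than $1/2$. At most $n$ coordinates do, because each of the $n$ blocks of $\sigma(x)$ has $\ell^1$-norm at most one.

Replace each coordinate $\sigma_\beta$ by $\sigma_\beta\max(|\sigma_\beta|-\frac12,0)$. Then replace it by a positive power of itself or of its conjugate, so that all coordinates have the same frequency, still of level $j$. The least common multiple of the numerators of the frequencies will do. The resulting map sends $V$ into a finite union of $n$-dimensional subspaces and avoids $0$. Composing with a generic linear map to $\C^n$ gives $n$ eigenfunctions of level $j$ without common zero on $V$.
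\end{proof}

\section{The periodic homology of loops of bounded length}\label{sec:loops}

Let $\Gamma$ be residually finite with a finite symmetric generating set $S$, word length $|\ |$ and metric $d(\gamma,\gamma')=|\gamma^{-1}\gamma'|$. The length of a simplex $(\gamma_0,\dots,\gamma_m)$ is $\sum|\gamma_i|$. Given an integer $R\ge1$, call a conjugacy class $c$ {\it long} if $|c|>100R$. The simplices of length at most $N$ whose product lies in a long class form a cyclic set $Y^N$ with finitely many nondegenerate simplices.

\begin{theorem}\label{t:loops}
For every $\varepsilon>0$ there is an $R$ such that, for all $N$, the group $HP_*(Y^N)$ is annihilated by $p^k$ with $k\le\varepsilon N+O(1)$.
\end{theorem}

In this section constants $C$ depend only on $|S|$. The constants in $O(\ )$ may depend on everything except $N$. The number $R$ will be chosen at the end. Fix a finite quotient $\pi:\Gamma\to F$ whose kernel has no element $\neq e$ of length at most $100R$. Fix $a\in F$, of order $o$, and put $Z=\tilde Y^N_a$. We may assume that $N>100R$, since $Y^N$ is empty otherwise. By proposition \ref{t:euler} we have to bound $\cost(Z)$.

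We smooth the step functions in the manner of Gromov \cite{G}. Put $w=R/N$ and $\beta=2\log(2|S|)$. For a step function $x$ let
\[
D_x(t,\gamma)=\frac1w\int_t^{t+w}d(x(t'),\gamma)\,dt' ,
\]
and let $\mu_x(t)$ be the probability measure on $\Gamma$ proportional to $e^{-\beta D_x(t,\gamma)}$. Taking square roots coordinatewise, define the unit vector
\[
\Psi_x(s)=\Big(\frac1w\int_s^{s+w}\pi_*\mu_x(t)\,dt\Big)^{1/2}\in\ell^2(F).
\]
It depends only on the class of $x$ in $Z$. The dependence is continuous on each closed simplex, and hence on $Z$. We have $\Psi_{t\cdot x}(s)=\Psi_x(s+t)$ and $\Psi_x(s+1)=a\Psi_x(s)$. We regard $\Psi_x$ as an element of $L^2(\R/o\Z,\ell^2(F))$. All $L^2$-norms are taken for probability measures.

Since $(\sqrt y-\sqrt{y'})^2\le|y-y'|$, the function $h=\Psi_x$ satisfies
\begin{equation}\label{eq:holder}
\|h(s)-h(s')\|^2\le2|s-s'|/w .
\end{equation}
Put $\Omega=C_0/w$ with a large absolute constant $C_0$. Convolution with the Fej\'er kernel $\Omega\,(\sin\pi\Omega t/\pi\Omega t)^2$ removes all frequencies of modulus $\ge\Omega$. It changes a periodic function satisfying \eqref{eq:holder} by at most $10^{-3}$ uniformly, if $C_0$ is large enough.

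For $j\ge0$ let $\psi^{(j)}(x)$ be the vector of all Fourier coefficients of the coordinates of $\Psi_x$ at the frequencies $\kappa$ of level $j$ with $0<|\kappa|\le\Omega$. This is a finite family of eigenfunctions of level $j$ on $Z$, and it is empty if $p^j>o\Omega$. Put
\[
\eta_j=\frac1{10(j+1)^2},\qquad V_j=\{x\in Z:\|\psi^{(j)}(x)\|\ge\eta_j\}.
\]

\begin{lemma}\label{t:progress}
The complement of $\bigcup_jV_j$ has cost at most $2\Omega$.
\end{lemma}

\begin{proof}
Let $\bar\Psi_x$ be the mean of $\Psi_x$ and put $h_x(s)=\|\Psi_x(s)-\bar\Psi_x\|$. Let $k_x(s)$ be the probability that $d(x(t),x(t'))>3R$ for independent uniform $t,t'\in[s,s+3w]$. Both functions are real, have period one and satisfy \eqref{eq:holder}. Their Fourier coefficients at $1,\dots,\lfloor\Omega\rfloor$ are eigenfunctions on $Z$ whose levels add up to $2v(\lfloor\Omega\rfloor!)\le2\Omega$. It suffices to show that a common zero $x$ of these eigenfunctions lies in some $V_j$. By the choice of $\Omega$, both $h_x$ and $k_x$ have oscillation less than $1/100$.

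The total length of the jumps of $x$ in $(s,s+3w]$ has mean at most $3R$ as $s$ varies. So $k_x$ has a zero, and $k_x<1/100$ everywhere. For each $s$ we can therefore choose $y(s)\in\Gamma$ such that $d(x(t),y(s))\le3R$ for all $t\in[s,s+3w]$ outside a set of measure $3w/100$. We take $y(1)=gy(0)$. For $t\in[s,s+w]$ and $d(\gamma,y(s))\ge20R$ the triangle inequality gives
\[
D_x(t,\gamma)-D_x(t,y(s))\ge\tfrac45d(\gamma,y(s))-6R\ge\tfrac12d(\gamma,y(s)).
\]
By the choice of $\beta$, the measure $\mu_x(t)$ has mass at most $2^{-20}$ outside the ball of radius $20R$ about $y(s)$.

We have $d(y(s),y(s'))\le6R$ for $|s-s'|\le w$. Since the class of $g$ is long, $d(y(0),y(1))>100R$. Hence there is an $s$ with $40R<d(y(0),y(s))\le46R$. The balls of radius $20R$ about $y(0)$ and $y(s)$ have disjoint images in $F$. So $\|\Psi_x(0)-\Psi_x(s)\|\ge1$, and $\max h_x\ge1/2$. It follows that $h_x\ge1/4$ everywhere. By the choice of $\Omega$ we get
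\[
\sum_j\|\psi^{(j)}(x)\|\ge\tfrac14-10^{-3}>\sum_j\eta_j .\qedhere
\]
\end{proof}

Let $K_j(\varrho)$ be the least number of sets of diameter at most $\varrho$ which cover $\psi^{(j)}(Z)$.

\begin{lemma}\label{t:round}
For $j\ge1$ and $0<\varrho\le1$ we have:\\
{\bf a} $\log K_j(CR^{-1/4})\le CN+\log|F|$.\\
{\bf b} $\log K_j(\varrho)\le C\varrho^{-4}\big(p^{-j}N+R+\log|F|\big)$.
\end{lemma}

\begin{proof}
Let $0<l,\tau\le1$. We first approximate $\Psi_x$ on $[0,l]$ by rounding the jump times at random. Write each jump of $x$ in $(0,l+2w]$ as a shortest word in $S$. This gives a path $x(0)=x_0,x_1,\dots,x_n$ in the Cayley graph, with $n=n(x)$, and times $t_1\le\dots\le t_n$. Let $\xi$ be the continuous function which is $1$ on $(-\infty,0]$, is $0$ on $[w,\infty)$ and is affine in between. For $0\le t\le l+w$ we have
\[
D_x(t,\gamma)=d(x_0,\gamma)+\sum_{i=1}^n\xi(t_i-t)\big(d(x_i,\gamma)-d(x_{i-1},\gamma)\big).
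\]
Round each $t_i$ up or down to a point $t_i'\in(\tau/N)\Z$, independently and so that $\E t_i'=t_i$. Substituting $t_i'$ for $t_i$ in this formula defines $D_x'$, whether or not the $t_i'$ are ordered. From $D'_x$ we obtain $\mu_x'$, and $\Psi_x'$ on $[0,l]$. The function $\Psi'_x$ is determined by $\pi(x_0)$, a word of length $n$, the nondecreasing sequence $\lfloor Nt_i/\tau\rfloor$ and $n$ binary choices. For given $n$ the number of possibilities is thus at most
\begin{equation}\label{eq:count}
|F|\,(4|S|)^n\,2^{(lN+2R)/\tau}.
\end{equation}

Let $n_1(t)$ be the total length of the jumps of $x$ within distance $1/N$ of the interval $[t,t+w]$. Let $n_0(t)$ be the total length of those within distance $1/N$ of one of its endpoints. These functions have period one, and their means are at most $R+2$ and $4$. So
\[
q_x(t)=\beta\tau R^{-1}\big(\sqrt{n_1(t)}+n_0(t)\big)
\]
has mean at most $C\tau R^{-1/2}$.

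For fixed $t$ and $\gamma$, the variable $W_\gamma=\beta(D_x'-D_x)(t,\gamma)$ is a sum of at most $n_1(t)$ independent terms of modulus at most $\beta\tau/R$. All but at most $n_0(t)$ of them have mean zero, because $\xi$ is affine away from $0$ and $w$. Writing $q=q_x(t)$ and $W=W_\gamma-\E W_\gamma$, we get $|\E W_\gamma|\le q$. Hoeffding's lemma and Jensen's inequality give
\[
\E(e^{-W}-1)^2\le\E e^{-2W}-1\le e^{2q^2}-1 .
\]
If $q\le1$ it follows that
\[
\E\|\mu_x'(t)-\mu_x(t)\|_1\le2\sum_\gamma\mu_x(t)(\gamma)\,\E|e^{-W_\gamma}-1|\le Cq .
\]
For $q>1$ the left side is trivially at most $2q$. Consequently
\begin{equation}\label{eq:error}
\E\|\Psi'_x-\Psi_x\|^2_{L^2[0,l]}\le\frac C{lw}\int_0^l\!\int_0^wq_x(s+t)\,dt\,ds .
\end{equation}

For {\bf a} take $l=\tau=1$. Restriction to $[0,1]$ is an isometry on the functions with $\Psi(s+1)=a\Psi(s)$. By \eqref{eq:error} every $\Psi_x$ is within $CR^{-1/4}$ of one of the functions counted in \eqref{eq:count}, with $n\le2N$. Since $\psi^{(j)}(x)$ is an orthogonal projection of $\Psi_x$, assertion {\bf a} follows.

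For {\bf b} take $l=p^{-j}$. Let $H\subset\R/o\Z$ be the subgroup of order $p^{j+v(o)}$, and let $\Psi_x^H$ be the average of the $\Psi_{h\cdot x}$ over $h\in H$. Averaging retains exactly the frequencies with $v(\kappa)\ge j$, so $\psi^{(j)}(x)$ is an orthogonal projection of $\Psi_x^H$. The image of $H$ in $\R/\Z$ is $l\Z/\Z$. Hence restriction to $[0,l]$ is an isometry on the $H$-invariant functions with $\Psi(s+1)=a\Psi(s)$.

We now use Maurey's sampling argument \cite{P}. Choose $h_1,\dots,h_m\in H$ independently and uniformly, and round each $h_i\cdot x$ as above. Averaged over $h\cdot x$ with $h\in H$, the right side of \eqref{eq:error} becomes $C$ times the mean of $q_x$. Since the $\Psi_{h\cdot x}$ are unit vectors in $L^2[0,l]$, we obtain
\[
\E\Big\|\frac1m\sum_i\Psi'_{h_i\cdot x}-\Psi_x^H\Big\|_{L^2[0,l]}\le m^{-1/2}+C\tau^{1/2}.
\]
A real number lies in at most $2+2w/l$ of the intervals $(h,h+l+2w]$ with $h\in l\Z$. Hence $\E\sum_in(h_i\cdot x)\le2m(lN+R)$. By Markov's inequality there is an outcome in which both quantities are at most three times these bounds. Choose $m$ and $1/\tau$ of size $C\varrho^{-2}$, so that the error is at most $\varrho/2$. By \eqref{eq:count}, the logarithm of the number of averages $\frac1m\sum\Psi'_{h_i\cdot x}$ with $\sum n(h_i\cdot x)\le6m(lN+R)$ is at most
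\[
Cm\big(\log|F|+(lN+R)/\tau\big).
\]
This proves {\bf b}.
\end{proof}

\begin{proof}[Proof of theorem \ref{t:loops}]
We have $\cost(V_0)=0$. For $j\ge1$ apply proposition \ref{t:sample} with $\delta=10^{-6}$, and lemma \ref{t:round}\,{\bf b} with $\varrho=\delta\eta_j$. This gives, uniformly in $j$,
\[
\cost(V_j)\le Cj^9p^{-j}N+O(j^9\log N).
\]
Here $C$ does not depend on $R$. So we can choose $J$, independently of $R$, with $C\sum_{j>J}j^9p^{-j}\le\varepsilon/4$. For $1\le j\le J$ we use lemma \ref{t:round}\,{\bf a} instead. If $R$ is large enough, proposition \ref{t:sample} applies with $\delta=R^{-1/8}$ and gives
\[
\cost(V_j)\le CjN/\log R+O(\log N).
\]
The set $V_j$ is empty unless $j=O(\log N)$. Together with lemma \ref{t:progress} we find
\[
\cost(Z)\le\Big(\frac{2C_0}R+\frac{CJ^2}{\log R}+\frac\varepsilon4\Big)N+O(\log^{11}N).
\]
For large $R$ this is at most $\varepsilon N+O(1)$. Now apply proposition \ref{t:euler} to each $a\in F$.
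\end{proof}

\section{The trace formula and its relation to $p$-adic entropy}\label{sec:trace}

The Chern character of $f\in\GL_r(A)$ is the odd $\partial$-cycle
\[
\ch f=\sum_{n\ge0}(-1)^nn!\,\tr\big((f^{-1}\otimes f)^{\otimes(n+1)}\big),
\]
where $\tr$ is the generalized trace, see \cite{L} \S\S\,1.2 and 8.4. It is a linear combination of simplices of the cyclic bar construction whose coefficients tend to zero. The operator $\partial$ and the maps to quotient groups extend to such combinations by continuity. We write $z_c$ for the part of a chain $z$ which belongs to the class $c$, and $z_0$ for its part of degree zero.

\begin{prop}\label{t:identify}
Let $G$ be finite, $c$ a $p$-singular class and $f\in\GL_r(\Z_pG)$. Suppose that $(\ch f)_c=\partial\omega$ for an even chain $\omega$ with bounded coefficients in $\Q_p$. Then $(\Tr\log f)_c=(\Tr\omega_0)_c$.
\end{prop}

\begin{proof}
We work in the component of $c$. By proposition \ref{t:sing}, an odd cycle $z$ with bounded coefficients can be written as $z=\partial y$ with $v(y)\ge v(z)-v(|G|)$. Put $E(z)=(\Tr y_0)_c$. This is well defined, since every even cycle with bounded coefficients is a boundary as well and $\Tr\circ\,b=0$. Thus $E$ is a bounded linear form, and we must show that $E(\ch f)=(\Tr\log f)_c$.

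For $n\ge1$ we have $\ch f^n-n\ch f=\partial y$ with $y_0=0$. It suffices to check this for the unit $t$ of $\Z[t^{\pm1}]$. The part of degree one is a $b$-boundary because $d\log t^n=n\,d\log t$. The Hochschild homology of $\Z[t^{\pm1}]$ vanishes in degrees $\ge2$, so one can solve successively for $y_2,y_4,\dots$. Hence $E(\ch f^n)=nE(\ch f)$.

If $v(f^n-1)\ge k$, then $\ch f^n\equiv\partial\tr(f^n-1)$ modulo $p^{2k}$ in the normalized complex. Therefore
\[
v\big(nE(\ch f)-(\Tr(f^n-1))_c\big)\ge2k-v(|G|).
\]
Take $n=mp^k$ as in \eqref{eq:log}, divide by $n$ and let $k\to\infty$.
\end{proof}

\begin{prop}\label{t:fill}
Let $\Gamma$ be finitely generated and residually finite, and let $f\in M_r(\Z\Gamma)\cap\GL_r(A)$. There is a $\mu\in c_0(\Gamma_\natural)$ such that $\Tr\log f_G-\mu_G$ is supported on $p$-regular classes for every finite quotient $G$. It satisfies $v(\mu_c)\ge\theta|c|-O(1)$ for some $\theta>0$.
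\end{prop}

\begin{proof}
Let $f'\in M_r(\Z\Gamma)$ be an inverse of $f$ modulo $p$. Enlarge the generating set so that it contains the supports of $f$ and $f'$. In the series
\[
f^{-1}=\sum_{k\ge0}f'(1-ff')^k
\]
the $k$-th term is divisible by $p^k$ and is supported in length at most $2k+1$. Insert this into $\ch f$. The term with indices $k_0,\dots,k_n$ involves simplices of length at most $2(n+1)+2\sum k_i$. Its valuation is at least $v(n!)+\sum k_i$, and $v(n!)\ge(n+1)/p-1$. So the coefficient of a simplex of length $N$ in $\ch f$ has valuation at least $4\varepsilon N-1$, where $\varepsilon=1/8p$. Choose $R$ for this $\varepsilon$ by theorem \ref{t:loops}.

Let $z$ be the part of $\ch f$ belonging to the long classes, and let $z^N\in P(Y^N)$ be the sum of its terms of length at most $N$. The cycle $\partial z^N=-\partial(z-z^N)$ has valuation at least $4\varepsilon N-1$. By theorem \ref{t:loops} there is an odd $y^N\in P(Y^N)\otimes\Q$ with
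\[
\partial y^N=\partial z^N,\qquad v(y^N)\ge3\varepsilon N-O(1).
\]
The cycles $z^N-y^N$ converge to $z$, and $z^0-y^0=0$. A second application of the theorem gives even chains $\omega^N\in P(Y^N)\otimes\Q$ with
\[
\partial\omega^N=(z^N-y^N)-(z^{N-1}-y^{N-1}),\qquad v(\omega^N)\ge2\varepsilon N-O(1).
\]
Thus $\omega=\sum_{N\ge1}\omega^N$ converges and $\partial\omega=z$. The element $\mu'=\Tr\omega_0$ satisfies $v(\mu'_c)\ge2\varepsilon|c|-O(1)$.

Let $\Sigma\subset\Gamma$ be the ball of radius $100R$. For a finite quotient $G$ put $\epsilon_G=\Tr\log f_G-\mu'_G$. If a class $c$ of $G$ does not meet the image of $\Sigma$, then only long classes map to $c$, and so $(\ch f_G)_c=\partial(\omega_G)_c$. By proposition \ref{t:identify}, $\epsilon_G$ vanishes at every such class which is $p$-singular.

It remains to correct finitely many coefficients. Since $\Sigma$ is finite, there is a finite quotient $G_0$ with the following two properties. Elements of $\Sigma$ which are conjugate in $G_0$ are conjugate in all finite quotients. Elements of $\Sigma$ which are $p$-regular in $G_0$ are $p$-regular in all finite quotients. Let $\gamma_1,\dots,\gamma_k\in\Sigma$ represent the distinct $p$-singular classes of $G_0$ which meet the image of $\Sigma$, and let $b_i$ be the coefficient of $\epsilon_{G_0}$ at $[\gamma_i]$.

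Let $G$ be a finite quotient lying over $G_0$. The $p$-singular classes of $G$ which meet the image of $\Sigma$ are again the $[\gamma_i]$. All classes of $G$ over a $p$-singular class of $G_0$ are $p$-singular, and $\epsilon_G$ maps to $\epsilon_{G_0}$. Hence the coefficient of $\epsilon_G$ at $[\gamma_i]$ is $b_i$. So $\mu=\mu'+\sum b_i[\gamma_i]$ has the required property for these $G$. Every finite quotient of $\Gamma$ is a quotient of such a $G$, and images of $p$-regular elements are $p$-regular.
\end{proof}

\begin{proof}[Proof of theorem \ref{t:trace}]
Write $f$ as the product of a matrix in $M_r(\Z\Gamma)$ and a $1$-unit. The left side of the formula is additive in $f$. For a $1$-unit we can take $\lambda=\Tr\log f$, by \eqref{eq:det}. So assume that $f\in M_r(\Z\Gamma)$. If $\Gamma$ is not finitely generated, we replace it by a finitely generated subgroup containing the supports of $f$ and of its inverse modulo $p$.

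Take $\mu$ from proposition \ref{t:fill} and put
\begin{equation}\label{eq:lambda}
\nu=L(f)-\big(1-\tfrac1p\Phi\big)\mu,\qquad\lambda=\mu+\frac p{p-1}\,\nu .
\end{equation}
Then $\lambda$ decays as required, by propositions \ref{t:L}\,{\bf c} and \ref{t:fill} and the inequality $|c^p|\le p|c|$. Let $\rho$ factor over the finite quotient $G$ and let $\chi$ be its character. The element $\epsilon=\Tr\log f_G-\mu_G$ is supported on $p$-regular classes, and proposition \ref{t:L}\,{\bf b} gives $\nu_G=(1-\frac1p\Phi)\epsilon$. Since $\chi$ has rational values, $\chi(\gamma^p)=\chi(\gamma)$ for $p$-regular $\gamma\in G$. Hence $\chi(\nu)=(1-\frac1p)\chi(\epsilon)$, and
\[
\chi(\lambda)=\chi(\mu)+\chi(\epsilon)=\chi(\Tr\log f_G).
\]
Now \eqref{eq:det} gives the assertion.
\end{proof}

\begin{proof}[Proof of theorem \ref{t:main} and corollary \ref{t:cor}]
Let $f\in\GL_r(A)$. Theorem \ref{t:trace}, applied to the regular representation of $G_n=\Gamma/\Gamma_n$, gives
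\begin{equation}\label{eq:final}
(\Tr\log f_{G_n})_e=\sum_{c\subset\Gamma_n}\lambda_c .
\end{equation}
Every class $c\ne e$ lies in only finitely many $\Gamma_n$, so the right side tends to $\lambda_e$. In particular $\lambda_e$ depends only on $f$, and we define $\log_p\det_\Gamma f=\lambda_e$. By \eqref{eq:det}, the left side of \eqref{eq:final} is a homomorphism on $K_1(A)$ which vanishes on $\Gamma$. The same is therefore true for the limit. For a $1$-unit we have $\lambda_e=\tr_\Gamma\log f$. The entropy formula follows from \eqref{eq:fix}, and the error term from the decay of $\lambda$.

If $\F_p\Gamma$ has no zero divisors, then $c_0(\Gamma)^*=p^\Z\times A^*$ by \cite{D1} Proposition 2.2. So $f\in\Z\Gamma\cap c_0(\Gamma)^*$ has the form $p^kf_1$ with $f_1\in\Z\Gamma\cap A^*$. By \cite{D1} Proposition 3.1 the numbers of $\Gamma_n$-fixed points of $X_f$ and $X_{f_1}$ agree up to a power of $p$. Hence $h_p(f)=h_p(f_1)$, and the corollary follows.
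\end{proof}

\begin{remark}
If $\Gamma$ is residually finite and its elements of $p$-power order have order at most $p^k$, then $\log_p\det_\Gamma$ is given by \eqref{eq:explicit}. It suffices to check this in the situation of \eqref{eq:lambda}. On $G_n$ consider the function which equals $\chi_p$ on the elements of order dividing $p^k$ and is zero elsewhere. These functions are uniformly bounded, and they converge pointwise on $\Gamma$ to $\chi_p$. Since $\nu_{G_n}$ is supported on $p$-regular classes, we get $\chi_p(\nu)=\nu_e$ in the limit. Hence $\frac p{p-1}\chi_p(L(f))=\mu_e+\frac p{p-1}\nu_e=\lambda_e$.
\end{remark}

Two questions remain open. The first is whether theorem \ref{t:trace} holds for all of $\GL_r(c_0(\Gamma))$. By additivity it holds for every matrix whose class in $K_1(c_0(\Gamma))\otimes\Q$ lies in the span of $p$ and the image of $K_1(A)$. Beyond this our proof does not apply, since propositions \ref{t:L} and \ref{t:identify} use the integrality of both $f$ and $f^{-1}$. The second is whether theorem \ref{t:loops} holds without residual finiteness. That assumption entered only through a single finite quotient which is injective on a ball.

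\begin{thebibliography}{BHM}
\bibitem[BLR]{BLR} A.~Bartels, W.~L\"uck, H.~Reich, On the Farrell--Jones conjecture and its applications. J. Topol. 1 (2008), 57--86.
\bibitem[BHM]{BHM} M.~B\"okstedt, W.~C.~Hsiang, I.~Madsen, The cyclotomic trace and algebraic $K$-theory of spaces. Invent. Math. 111 (1993), 465--539.
\bibitem[Br]{Br} J.~Br\"auer, Entropies of algebraic $\Z^d$-actions and $K$-theory. Thesis, Universit\"at M\"unster.
\bibitem[Bro]{Bro} A.~Broder, On the resemblance and containment of documents. In: Compression and Complexity of Sequences 1997, IEEE, 21--29.
\bibitem[Bu]{Bu} D.~Burghelea, The cyclic homology of the group rings. Comment. Math. Helv. 60 (1985), 354--365.
\bibitem[D1]{D1} C.~Deninger, $p$-adic entropy and a $p$-adic Fuglede--Kadison determinant. In: Algebra, Arithmetic, and Geometry I, Progr. Math. 269, Birkh\"auser 2009. Cited with the numbering of arXiv:math/0608539.
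\bibitem[D2]{D2} C.~Deninger, $p$-adic limits of renormalized logarithmic Euler characteristics. Groups Geom. Dyn. 14 (2020); arXiv:1801.02412.
\bibitem[E]{E} B.~Eckmann, Cyclic homology of groups and the Bass conjecture. Comment. Math. Helv. 61 (1986), 193--202.
\bibitem[FL]{FL} F.~T.~Farrell, P.~A.~Linnell, Whitehead groups and the Bass conjecture. Math. Ann. 326 (2003), 723--757.
\bibitem[G]{G} M.~Gromov, Volume and bounded cohomology. Publ. Math. IH\'ES 56 (1982), 5--99.
\bibitem[H]{H} T.~Holenstein, Parallel repetition: simplification and the no-signaling case. Theory Comput. 5 (2009), 141--172.
\bibitem[KLM]{KLM} P.~H.~Kropholler, P.~A.~Linnell, J.~A.~Moody, Applications of a new $K$-theoretic theorem to soluble group rings. Proc. Amer. Math. Soc. 104 (1988), 675--684.
\bibitem[L]{L} J.-L.~Loday, Cyclic Homology. Grundlehren Math. Wiss. 301, 2nd ed., Springer 1998.
\bibitem[O]{O} R.~Oliver, Whitehead Groups of Finite Groups. London Math. Soc. Lecture Note Ser. 132, Cambridge 1988.
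\bibitem[OAI]{OAI} OpenAI, The Bass trace conjecture and the characteristic-zero Kaplansky idempotent conjecture. Preprint, September 2026, github.com/openai/math.
\bibitem[P]{P} G.~Pisier, Remarques sur un r\'esultat non publi\'e de B.~Maurey. S\'eminaire d'Analyse Fonctionnelle 1980--81, Exp.~V, \'Ecole Polytechnique.
\end{thebibliography}

\end{document}
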